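# The dimensions of quadratic forms in $I^n$ with non-$R$-trivial adjoint group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 3$ we determine the dimensions of the anisotropic quadratic forms in $I^n$ whose group of proper projective similitudes is not $R$-trivial. The smallest is $7\cdot 2^{n-2}$, which proves a conjecture of Archita and Becher. We also prove $R$-triviality for forms of height at most $3$ that become hyperbolic over an extension of degree not divisible by $4$.

## 1. Introduction

Fields have characteristic different from $2$, and quadratic forms are nondegenerate. For an even-dimensional form $q$ over $K$, let $G(q)=\{c\in K^\times: cq\simeq q\}$. Let $H(q)\subseteq G(q)$ be the subgroup generated by the squares and by the norms from finite extensions over which $q$ is hyperbolic. Merkurjev [Me, Theorem 1] proved that
$$\mathbf{PSim}^+(q)(K)/R\simeq G(q)/H(q).$$
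The group $\mathbf{PSim}^+(q)$ is *$R$-trivial* ("rationally connected" in [AB]) if this quotient is trivial over every extension of $K$. A group that is not $R$-trivial is not stably rational. The *height* $h(q)$ is one less than the number of distinct Witt indices $i(q_{K'})$, as $K'$ runs over the extensions of $K$.

**Previous results.** Non-$R$-trivial examples were found by Merkurjev [Me] in dimension $6$, by Gille [Gi] in $I^2$, and by Bhaskhar [Bh] in every $I^n$. The best bounds on their dimension are due to Archita and Becher [AB].

- If $h(q)\le2$, then $\mathbf{PSim}^+(q)$ is $R$-trivial. This covers all $q\in I^n$ with $\dim q<7\cdot2^{n-2}$ [AB, Theorem 3.6, Corollary 3.8].
- For $n\geq 3$ there are non-$R$-trivial examples in $I^n$ of dimension $2^{n+1}-2$ [AB, Theorem 5].

These bounds agree only for $n=3$. Archita and Becher conjectured that examples of dimension $7\cdot2^{n-2}$ exist for every $n\ge3$ [AB, Conjecture 3.9]. Later work [AB2, AB3, BR] treats algebras with involution, special base fields, and forms of nontrivial discriminant. To my knowledge the conjecture has remained open for every $n\ge4$.

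**New results.** We prove the conjecture and determine all the other possible dimensions.

**Theorem A.** *Let $k_0$ be a field, $n\ge3$ and $d\geq 1$. The following are equivalent.*

1. *There are a field $K\supseteq k_0$ and an anisotropic $d$-dimensional form $q\in I^nK$ such that $\mathbf{PSim}^+(q)$ is not $R$-trivial.*
2. *There are such $K$ and $q$ with $\mathbf{PSim}^+(q)(K)/R\ne1$.*
3. *Either $d=2^{n+1}-2^i$ with $1\le i\le n-2$, or $d$ is even and $d\ge2^{n+1}$.*

*In particular, the least such $d$ is $7\cdot2^{n-2}$.*

We also obtain a sufficient condition for $R$-triviality in height $3$.

**Theorem B.** *If $h(q)\le3$ and $q$ becomes hyperbolic over a finite extension of degree not divisible by $4$, then $\mathbf{PSim}^+(q)$ is $R$-trivial.*

Theorem B applies to $\pi\otimes\varphi$ whenever $\pi$ is a Pfister form of dimension at least $2$ and $\varphi$ is either $6$-dimensional or a $14$-dimensional form in $I^3$. So the obvious candidates for the conjecture, the Pfister multiples of the examples for $n=3$, all fail.

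Our examples are twisted versions of these multiples:
$$q=\mathop{\perp}_{0\ne v\in\mathbb F_2^3}x^v\,\langle\!\langle a_v,\ b_{v,1}t_1,\dots,b_{v,n-3}t_{n-3}\rangle\!\rangle .$$
The use of Laurent series variables $x_i,t_j$ follows [Gi] and [AB]. The new ingredient is the system of coefficients $b_{v,j}$, which we construct from indecomposable division algebras. We control $H(q)$ by cup products with Brauer classes supplied by a theorem of Peyre. Cohomological obstructions to $R$-triviality were used earlier in [BMT].

## 2. Tools

We write $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\bigotimes_i\langle1,-a_i\rangle$, and $(a,b)$ for the class of a quaternion algebra in the additively written Brauer group. Standard facts on quadratic forms can be found in [Lam]. The groups $G(q)$ and $H(q)$ depend only on the Witt class of $q$, and $H(q)\subseteq H(q_{K'})$ for every extension $K'/K$.

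We use the following known results.

**(T1)** (Karpenko, Vishik; [K2], including §7.) An anisotropic form in $I^n$ has dimension $2^{n+1}-2^i$ with $1\le i\le n+1$, or even dimension at least $2^{n+1}$. Each of these dimensions occurs over some extension of any given field.

**(T2)** Every field has an extension carrying a central division algebra of degree $8$ and exponent $2$ that is not a tensor product of quaternion algebras ([K1, Corollary 5.4]; the first examples are in [ART]). Every division algebra of degree $8$ and exponent $2$ has a triquadratic maximal subfield [Ro].

**(T3)** Put $H^3(F)=H^3(F,\mathbb Q_2/\mathbb Z_2(2))$. For $c\in F^\times$ and $A$ in the $2$-primary part $\operatorname{Br}(F)\{2\}$, there is a bilinear cup product $c\cdot A\in H^3(F)$ satisfying the projection formula. The class $c\cdot(a,b)$ is symmetric in $a,b,c$. The map
$$H^3(F)\oplus\operatorname{Br}(F)\{2\}\to H^3\big(F(\!(y)\!)\big),\qquad(\xi,A)\mapsto\xi+y\cdot A$$
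is an isomorphism. If $I^3F=0$, then $H^3(F)=0$ and the Clifford invariant $I^2F\to\operatorname{Br}(F)$ is injective (Merkurjev, Merkurjev–Suslin, Rost).

**(T4)** (Peyre [Pe, Theorem 4.1].) Let $X$ be a product of conics over $F$, and let $U\subseteq\operatorname{Br}(F)$ be the subgroup generated by their classes. Then
$$\ker\big(H^3(F)\to H^3(F(X))\big)\big/\,(F^\times\cdot U)\ \simeq\ \mathrm{CH}^2(X)_{\rm tors}.$$
Here $F^\times\cdot U$ is the subgroup generated by the cup products.

The next lemma is also due to Peyre; see [Pe, §6] and [QT].

**Lemma 1.** *Let $U\subseteq\operatorname{Br}(F)$ be a subgroup of order $8$ whose nonzero elements have index $2$. Let $X$ be the product of the conics of three generators, and let $\iota$ be the gcd of the degrees of the finite extensions splitting $U$. Then the group in (T4) is cyclic of order $\iota/2$.*

*Proof.* Over an algebraic closure, $K_0(\bar X)=\mathbb Z[h_1,h_2,h_3]/(h_1^2,h_2^2,h_3^2)$, where $h_i$ is the pullback of the class of a point on the $i$th factor. By Quillen's computation, $K_0(X)$ is the subgroup $\mathbb Z+2K_0(\bar X)$.

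The codimension $2$ term of the topological filtration is the kernel of the rank and of $c_1$. It is therefore spanned by the elements $2h_ih_j$ with $i<j$ and by $2h_1h_2h_3$. The codimension $3$ term is spanned by $\iota h_1h_2h_3$. The quotient of these two terms is $\mathrm{CH}^2(X)$. ∎

We also need the classical biquadratic norm trick.

**Lemma 2.** *Let $M=F(\sqrt c,\sqrt{c'})$ have degree $4$ over $F$. Let $w\in F(\sqrt{c'})^\times$ satisfy $(c,Nw)=0$. Then $(c,w)=(c,r)$ over $F(\sqrt{c'})$ for some $r\in F^\times$, and $Nw\in F^{\times2}N_{M/F}(M^\times)$.*

*Proof.* Choose $y\in F(\sqrt c)$ with $Ny=Nw$. The traces of $w$ and $y$ are not both zero, because $cc'$ is not a square. Replacing $y$ by $-y$ if necessary, we have $r=\operatorname{Tr}w+\operatorname{Tr}y\ne0$. Then $N_{M/F(\sqrt{c'})}(w+y)=rw$, and both claims follow. ∎

**Laurent series.** The field $\hat F=F(\!(y_1)\!)\cdots(\!(y_m)\!)$ has a henselian valuation with residue field $F$ and value group $\mathbb Z^m$. Let $\sigma:\hat F^\times\to F^\times$ be the leading coefficient homomorphism. We identify $\mathbb F_2^m$ with $\{0,1\}^m$ and write $y^\gamma=\prod y_i^{\gamma_i}$. Every $f\in\hat F^\times$ equals $\sigma(f)y^\gamma$ times a square, for a unique $\gamma\in\mathbb F_2^m$.

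If $Z$ is a smooth integral $F$-variety and $p\in Z(F)$, then *expansion at $p$* in local parameters embeds $F(Z)$ in such a field $\hat F$. A function that is regular and nonzero at $p$ becomes its value at $p$ times a square.

## 3. Twists

Consider a field $k\ni\sqrt{-1}$ and an extension $L=k(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ of degree $8$. Let $V=\mathbb F_2^3$, with standard basis $e_1,e_2,e_3$. For $v\in V$ put $a_v=\prod a_i^{v_i}$.

**Definition.** A *twist* is a homomorphism $Q:V\to\operatorname{Br}(k)$ such that each $Q_v$ has the form $(a_v,b_v)$ with $b_v\in k^\times$. A nonzero element $\varepsilon$ of an extension $k'/k$ *trivializes* $Q$ if $(Q_v)_{k'}=(a_v,\varepsilon)$ for all $v$. The twist is *trivial* if some element of $k^\times$ trivializes it.

Twists form an $\mathbb F_2$-vector space.

**Lemma 3.** *Let $Y$ be a smooth geometrically integral $k$-variety with $\operatorname{Pic}Y=\operatorname{Pic}Y_L=0$. Let $\varepsilon\in k(Y)^\times$ be such that each $(a_i,\varepsilon)$ comes from $\operatorname{Br}(k)$. Then*
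$$\varepsilon\in k[Y]^\times\cdot k(Y)^{\times2}\cdot N_{L(Y)/k(Y)}\big(L(Y)^\times\big).$$

*Proof.* Suppose $\varepsilon$ has odd order along a prime divisor $D$. Taking residues shows that every $a_i$ is a square in $k(D)$. So $D$ splits completely in $Y_L$, and it is the norm of a divisor on $Y_L$, which is principal. After dividing $\varepsilon$ by a norm, we may therefore assume that its divisor is twice a divisor on $Y$. That divisor is principal too. ∎

**Proposition 4.** *Let $k_0$ be a field and $s\ge1$. There are $L/k$ as above, with $k\supseteq k_0$ and $I^3k=0$, and twists $Q^1,\dots,Q^s$ such that $Q^z=\sum_jz_jQ^j$ is nontrivial for every nonzero $z\in\mathbb F_2^s$.*

*Proof.* **Step 1: one nontrivial twist.** This step follows ideas of [STW]. By (T2), there are $k\supseteq k_0(\sqrt{-1})$, a triquadratic extension $L/k$, and a class $D\in\operatorname{Br}(k)$ with $2D=0$ and $D_L=0$ that is not of the form $\sum_i(a_i,c_i)$.

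Put $\ell=k(\sqrt{a_3})$. Over $\ell(\sqrt{a_1})$ we have $D=(a_2,w)$ for some $w$, and the corestriction of this class to $\ell$ is $2D=0$. By Lemma 2 we can take $w\in\ell^\times$. Hence
$$D_\ell=(a_1,u_1)+(a_2,u_2)\qquad\text{with }u_1,u_2\in\ell^\times.$$
Corestriction to $k$ gives $(a_1,Nu_1)=(a_2,Nu_2)$. By the common slot lemma, there is $b\in k^\times$ with
$$(a_1,Nu_1)=(a_1,b)=(a_2,b)=(a_2,Nu_2).$$
Thus for each $c\in\{a_1,a_2,a_1a_2\}$ we can write
$$b=N(x_c)N(y_c),\qquad x_c\in k(\sqrt c)^\times,\quad y_c\in\ell^\times. \tag{1}$$
Equation (1) gives $(a_3,b)=(a_3,Nx_c)=(a_3c,Nx_c)$. So $Q_v=v_3\,(a_3,b)$ defines a twist.

Suppose that $\varepsilon\in k^\times$ trivializes $Q$. Then $(a_1,\varepsilon)=(a_2,\varepsilon)=0$, and $\varepsilon b=Nu$ for some $u\in\ell^\times$. We have
$$D_\ell=(a_1,u_1u)+(a_2,u_2u)+(a_1a_2,u),$$
and each of these three symbols $(c,w)$ satisfies $(c,Nw)=0$. By Lemma 2, $D_\ell=(a_1,c_1)+(a_2,c_2)$ with $c_1,c_2\in k^\times$. Then $D=\sum_{i=1}^3(a_i,c_i)$ for some $c_3\in k^\times$, a contradiction. So $Q$ is nontrivial.

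**Step 2: independent twists.** The tuples $(x_c,y_c)_c$ of invertible elements for which $N(x_c)N(y_c)$ is independent of $c$ form a $k$-torus $S$. Equation (1) gives a point $p\in S(k)$. Over $k(S^s)$, the $s$ generic points of $S$ define twists $Q^1,\dots,Q^s$ by the formula of Step 1.

Given $z\ne0$, choose $j$ with $z_j=1$. Expand at the point of $S^s$ whose $j$th coordinate is $p$ and whose other coordinates are $1$. Over the resulting field $\hat k$, the twist $Q^z$ becomes $Q$. If $Q^z$ were trivial, some $\varepsilon\in\hat k^\times$ would trivialize $Q$. After adjoining square roots of the Laurent variables, so would $\sigma(\varepsilon)\in k^\times$. This is impossible, since $\operatorname{Br}(k)$ injects into the Brauer group of an iterated Laurent series field over $k$. Now replace $k$ by $k(S^s)$.

**Step 3: killing $I^3$.** Let $Y$ be the complement of a smooth hyperplane section in the projective quadric of a $3$-fold Pfister form over $k$. Then $\operatorname{Pic}Y=\operatorname{Pic}Y_L=0$ and $k[Y]^\times=k^\times$. Moreover $\operatorname{Br}(k)\to\operatorname{Br}(k(Y))$ is injective.

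Multiplying $\varepsilon$ by a square or by a norm from $L(Y)$ does not change $(a_v,\varepsilon)$. So by Lemma 3, nontrivial twists remain nontrivial over $k(Y)$. The $a_i$ also remain independent modulo squares. Both properties pass to directed unions of fields. The usual tower of function fields of $3$-fold Pfister forms therefore gives the required field. ∎

## 4. A cohomological obstruction

Fix $L/k$ as in Proposition 4. In particular, $H^3(k)=0$. Consider the torus
$$T=\Big\{(\xi_1,\xi_2,\xi_3)\in\prod_iR_{k(\sqrt{a_i})/k}\mathbb G_m\ :\ N\xi_1=N\xi_2=N\xi_3\Big\}.$$
Let $F=k(T)$, and let $\lambda\in F^\times$ be the common norm. Then $(a_v,\lambda)=0$ over $F$ for all $v$.

**Proposition 5.** *For every nontrivial twist $Q$ there is $A\in\operatorname{Br}(k)$ such that:*

*(a) $2A=0$ and $A_L=0$;*

*(b) $\varepsilon\cdot A=0$ in $H^3(k')$ whenever an element $\varepsilon$ of an extension $k'/k$ trivializes $Q$;*

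*(c) $\lambda\cdot A\ne0$ in $H^3(F)$.*

*Proof.* Over $k(t)$, put $U_v=Q_v+(a_v,t)=(a_v,b_vt)$. This class has residue $a_v$ at $t=0$. So both over $k(t)$ and over $k(\!(t)\!)$, the $U_v$ form a group $U$ as in Lemma 1. Let $X$ be the corresponding product of three conics.

Let $M/k(\!(t)\!)$ be a finite extension splitting $U$, with ramification index $e$, residue field $\bar M$ and residue degree $f$. We claim that $4$ divides $[M:k(\!(t)\!)]=ef$.

- If $e$ is odd, taking residues gives $L\subseteq\bar M$. So $8$ divides $f$.
- If $e$ is even, then $t$ is a unit times a square in $M$. The residue $\varepsilon\in\bar M$ of this unit trivializes $Q$. If $f$ were odd, $N_{\bar M/k}(\varepsilon)$ would trivialize $Q$, by corestriction. So $f$ is even.

By Lemma 1, there is a class $\psi\in H^3(k(\!(t)\!))$ that vanishes over the function field of $X$ and does not lie in $k(\!(t)\!)^\times\cdot U$. It vanishes over every extension splitting $U$, because $X$ is rational over such an extension. Since $H^3(k)=0$, we have $\psi=t\cdot A$ with $A\in\operatorname{Br}(k)\{2\}$.

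The field $L(\!(t)\!)$ splits $U$, so $A_L=0$.

Suppose that $\varepsilon\in k'$ trivializes $Q$. The embedding $k(\!(t)\!)\to k'(\!(y)\!)$ given by $t\mapsto\varepsilon y^2$ splits $U$. Hence $\varepsilon\cdot A+y\cdot2A=0$. By (T3), $\varepsilon\cdot A=0$ and $2A_{k'}=0$. This proves (b).

Apply this with $k'=k(t)(X)$ and $\varepsilon=t$. By Amitsur's theorem, $(2A)_{k(t)}\in U$. The nonzero elements of $U$ are ramified at $t=0$, so $2A=0$. This proves (a).

Next we show that
$$A\ne\textstyle\sum_i(a_i,c_i)\qquad\text{for all }c_1,c_2,c_3\in k^\times. \tag{2}$$
Otherwise, since $c_i\cdot Q_{e_i}\in H^3(k)=0$, we would have $\psi=\sum_ic_i\cdot(a_i,t)=\sum_ic_i\cdot U_{e_i}$. This contradicts the choice of $\psi$.

Finally, $F$ is the function field over $k(\lambda)$ of the product of the conics of the classes $(a_i,\lambda)$. These classes generate a group as in Lemma 1, and it is split by the quadratic extension $k(\sqrt\lambda)$. If $\lambda\cdot A$ vanished over $F$, Lemma 1 would give
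$$\lambda\cdot A=\textstyle\sum_if_i\cdot(a_i,\lambda)\quad\text{in }H^3(k(\lambda)),\qquad f_i\in k(\lambda)^\times.$$
Over $k(\!(\lambda)\!)$ the right side equals $\lambda\cdot\sum_i(a_i,\sigma(f_i))$, because $(\lambda,\lambda)=(\lambda,-1)=0$. By (T3), this contradicts (2). So (c) holds. ∎

Define the subgroup
$$P=k^\times\cdot F^{\times2}\cdot N_{LF/F}\big((LF)^\times\big)\subseteq F^\times.$$
The class $A$ depends on the twist, but $P$ does not. The next result lets us treat all twists at once.

**Proposition 6.** *We have $\lambda\notin P$. If $F'/F$ is finite and $\varepsilon\in F'^\times$ trivializes a nontrivial twist of $L/k$, then $N_{F'/F}(\varepsilon)\in P$.*

*Proof.* We first check that $\operatorname{Pic}T=0$ and $k[T]^\times=k^\times\lambda^{\mathbb Z}$. Let $\Delta=\operatorname{Gal}(L/k)$, and let $\chi_i$ be the quadratic character attached to $a_i$. The character lattice of $T$ fits in an exact sequence
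$$0\to\mathbb Z\lambda\to\hat T\to\textstyle\bigoplus_i\mathbb Z(\chi_i)\to0.$$
Thus $\hat T^\Delta=\mathbb Z\lambda$, which gives the units.

The preimage of $\mathbb Z(\chi_i)$ in $\hat T$ is $\mathbb Z[\Delta/\ker\chi_i]$. So the connecting map sends the generator of $H^1(\Delta,\mathbb Z(\chi_i))=\mathbb Z/2$ to $\chi_i\in H^2(\Delta,\mathbb Z)$. The $\chi_i$ are independent and $H^1(\Delta,\mathbb Z)=0$. Hence $\operatorname{Pic}T=H^1(\Delta,\hat T)=0$. Also $\operatorname{Pic}T_L=0$, since $T_L$ is split.

Let $Q$ be a nontrivial twist, and let $A$ be given by Proposition 5. Then $p\cdot A=0$ for all $p\in P$, by (a), the projection formula, and $H^3(k)=0$. So (c) gives $\lambda\notin P$.

Now let $\varepsilon\in F'^\times$ trivialize $Q$, and put $\mu=N_{F'/F}(\varepsilon)$. The class $(a_i,\mu)=[F':F]\,Q_{e_i}$ comes from $\operatorname{Br}(k)$. By Lemma 3, $\mu\in P\cup\lambda P$. By (b), $\mu\cdot A=\operatorname{cor}_{F'/F}(\varepsilon\cdot A)=0$. So $\mu\notin\lambda P$, by (c). ∎

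## 5. Norms over Laurent series fields

**Lemma 7.** *Let $E$ be a field containing $\sqrt{-1}$, and let $K=E(\!(y_1)\!)\cdots(\!(y_m)\!)$. Let $q=\mathop{\perp}_{\gamma\in\mathbb F_2^m}y^\gamma q_\gamma$, where the $q_\gamma$ are forms over $E$. Then $\sigma(H(q))$ lies in the group generated by $E^{\times2}$ and the norms $N_{E'/E}(\varepsilon)$, where $E'/E$ is finite, $\varepsilon\in E'^\times$, and one of the following holds:*

*(i) every $q_\gamma$ is hyperbolic over $E'$;*

*(ii) there is $\delta\ne0$ such that $\varepsilon q_\gamma=q_{\gamma+\delta}$ in $W(E')$ for all $\gamma$.*

*Proof.* Let $M/K$ be finite with $q_M$ hyperbolic, and let $\mu\in M^\times$. Let $\Gamma\subseteq\Gamma_M$ be the value groups of $K$ and $M$. Let $E'$ be the separable closure of $E$ in the residue field $\bar M$.

By Hensel's lemma, $M$ contains $K'=E'(\!(y_1)\!)\cdots(\!(y_m)\!)$. The extension $\bar M/E'$ is purely inseparable, hence of odd degree. It follows that every unit of $M$ is an element of $E'^\times$ times a square. Put $\nu=N_{M/K'}(\mu)$ and $\varepsilon=\sigma(\nu)$. Then
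$$\sigma(N_{M/K}\mu)=N_{E'/E}(\varepsilon).$$

Suppose first that $\Gamma/2\Gamma\to\Gamma_M/2\Gamma_M$ is injective. Then the $(q_\gamma)_{\bar M}$ are residue forms of $q_M$, so they are hyperbolic. Springer's odd degree theorem gives (i).

Otherwise some $\alpha=cy^\delta$, with $c\in E'^\times$ and $\delta\ne0$, is a square in $M$. Then $\nu$ is a norm from $K'(\sqrt\alpha)$, say $\nu=r_1^2-\alpha r_2^2$. The two terms have different values, so $\nu\in K'^{\times2}\cup\alpha K'^{\times2}$.

If $\nu$ is a square, so is $\varepsilon$. If not, then $\nu\in\varepsilon y^\delta K'^{\times2}$. Scharlau's norm principle gives $\nu q\simeq q$ over $K'$, and comparing residue forms gives (ii). ∎

*Remark.* An extension with even ramification index can have nonsquare norms of even value. For example, if $[E':E]=2$, the norm of $\sqrt{\varepsilon y}$ from $E'(\!(y)\!)(\sqrt{\varepsilon y})$ to $E(\!(y)\!)$ is $N_{E'/E}(\varepsilon)y^2$. This possibility is missing from [AB, Lemma 6.4], so we do not use the results of [AB, §§6–7]. Proposition 6 is what controls these norms in our construction.

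## 6. The forms of dimension $7\cdot2^{n-2}$

Let $n\ge3$ and $s=n-3$. Take $L/k$ and the twists $Q^j$ from Proposition 4, applied with $\max(s,1)$. Write $Q^j_v=(a_v,b_{v,j})$, with $b_{0,j}=1$. With $F$ and $\lambda$ as in §4, put
$$K=F(\!(x_1)\!)(\!(x_2)\!)(\!(x_3)\!)(\!(t_1)\!)\cdots(\!(t_s)\!),$$
$$q=\mathop{\perp}_{0\ne v\in V}x^v\,\langle\!\langle a_v,\ b_{v,1}t_1,\dots,b_{v,s}t_s\rangle\!\rangle .$$

**Theorem 8.** *The form $q$ is anisotropic of dimension $7\cdot2^{n-2}$ and lies in $I^nK$. Moreover $\lambda\in G(q)\smallsetminus H(q)$.*

*Proof.* The dimension is $7\cdot2^{s+1}=7\cdot2^{n-2}$.

**The form lies in $I^nK$.** Since $-1$ is a square, $2W(K)=0$ and $\langle\!\langle bt\rangle\!\rangle=\langle\!\langle t\rangle\!\rangle+\langle t\rangle\langle\!\langle b\rangle\!\rangle$. Put $\tau=\langle\!\langle t_1,\dots,t_s\rangle\!\rangle$, and let $\tau_j$ be the same form with $t_j$ omitted. Put $\rho_{v,j}=\langle\!\langle a_v,b_{v,j}\rangle\!\rangle\in I^2k$. Expanding and using $I^3k=0$, we obtain in $W(K)$
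$$q=\tau\sum_{v\in V}\langle x^v\rangle\langle\!\langle a_v\rangle\!\rangle+\sum_{j=1}^s\langle t_j\rangle\,\tau_j\sum_{v\in V}\langle x^v\rangle\rho_{v,j}.$$
For the first term,
$$\sum_v\langle x^v\rangle\langle\!\langle a_v\rangle\!\rangle=\langle\!\langle x_1,x_2,x_3\rangle\!\rangle+\langle\!\langle a_1x_1,a_2x_2,a_3x_3\rangle\!\rangle\in I^3K.$$
The Clifford invariant of $\rho_{v,j}$ is $Q^j_v$. By (T3), the map $v\mapsto\rho_{v,j}$ is therefore additive. Hence
$$\sum_v\langle x^v\rangle\rho_{v,j}=\sum_{i=1}^3\rho_{e_i,j}\,\langle x_i\rangle\prod_{l\ne i}\langle\!\langle x_l\rangle\!\rangle\in I^4K.$$
Since $\tau\in I^sK$ and $\tau_j\in I^{s-1}K$, we get $q\in I^{s+3}K=I^nK$.

**The form is anisotropic and $\lambda\in G(q)$.** For $w\in\mathbb F_2^s$ put $b_v^w=\prod_jb_{v,j}^{w_j}$. The residue form of $q$ at $x^vt^w$ is
$$q_{(v,w)}=b_v^w\langle\!\langle a_v\rangle\!\rangle$$
for $v\ne0$. For $v=0$ it is zero, so the formula still holds in the Witt ring.

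For $v\ne0$, the element $a_v$ is not a square in $F$. So all residue forms are anisotropic, and hence so is $q$. Since $(a_v,\lambda)=0$, the element $\lambda$ is a similarity factor of every residue form, and hence of $q$.

**We have $\lambda\notin H(q)$.** By Proposition 6, $\sigma(\lambda)=\lambda\notin P$. So it suffices to show that every norm $N_{F'/F}(\varepsilon)$ described in Lemma 7 lies in $P$.

In case (i), $F'$ contains $LF$, and the claim is clear.

In case (ii), write $\delta=(u,z)$ with $u\in V$ and $z\in\mathbb F_2^s$. Taking $\gamma=(0,0)$ shows that $a_u$ is a square in $F'$. Hence $Q^z_u=0$ over $F'$. Taking $\gamma=(v,0)$ gives
$$\varepsilon\langle\!\langle a_v\rangle\!\rangle\simeq b^z_{v+u}\langle\!\langle a_{v+u}\rangle\!\rangle\quad\text{over }F'.$$
Comparing Clifford algebras, we find for all $v\in V$ that
$$(a_v,\varepsilon)=Q^z_{v+u}=Q^z_v\quad\text{in }\operatorname{Br}(F').$$

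If $z\ne0$, then $\varepsilon$ trivializes the nontrivial twist $Q^z$. Proposition 6 gives $N_{F'/F}(\varepsilon)\in P$.

If $z=0$, then $u\ne0$, so $[LF':F']\le4$. Also $\varepsilon$ is a norm from every quadratic subextension of $LF'/F'$. It follows that $\varepsilon\in F'^{\times2}N_{LF'/F'}((LF')^\times)$: this is Lemma 2 in degree $4$, and it is immediate in smaller degree. Again $N_{F'/F}(\varepsilon)\in P$. ∎

This proves [AB, Conjecture 3.9].

## 7. Proof of Theorem A

The implication (2)⇒(1) is clear. The implication (1)⇒(3) follows from (T1) and the bound $d\ge7\cdot2^{n-2}$ of [AB, Corollary 3.8].

Assume (3), and take $K,q,\lambda$ from Theorem 8. Then $d\ge\dim q$. We shall place $q$ and an anisotropic $d$-dimensional form in one irreducible family of Witt classes.

By (T1), there are an extension $E$ of an algebraic closure of $K$ and an anisotropic form $\varphi\in I^nE$ of dimension $d$. Since $2W(E)=0$, we can write
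$$\varphi=\sum_{j=1}^N\langle\!\langle c_{j1},\dots,c_{jn}\rangle\!\rangle\quad\text{in }W(E).$$
Take variables $u_j,u_j',y_{j2},\dots,y_{jn}$ for $1\le j\le N$, and set
$$\Phi=q\perp\mathop{\perp}_{j=1}^N\langle\!\langle u_j^2-\lambda u_j'^2,\ y_{j2},\dots,y_{jn}\rangle\!\rangle .$$
Let $B$ be the open subset of affine space over $K$ on which $\Phi$ is nondegenerate. Put $m=(\dim\Phi-d)/2$, a nonnegative integer. Let $Z\to B$ be the scheme of $m$-dimensional totally isotropic subspaces of $\Phi$. Since $2m<\dim\Phi$, this map is smooth and projective with geometrically connected fibres. So $Z$ is smooth and geometrically integral.

The variety $Z$ has the following two points.

- A $K$-point $p$ at which $\Phi$ is Witt equivalent to $q$. To get it, take $u_j=1$, $u_j'=0$ and $y_{jl}=1$, and use $\dim q\le d$.
- An $E$-point $p'$ at which $\Phi$ is Witt equivalent to $\varphi$. It exists because $q_E$ is hyperbolic and $u^2-\lambda u'^2$ represents every element of $E^\times$.

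Let $q'$ be the anisotropic part of $\Phi_{K(Z)}$. Then $q'\in I^nK(Z)$ and $\dim q'\le d$. Under expansion at $p'$, the form $q'$ becomes Witt equivalent to $\varphi$ over an iterated Laurent series field over $E$. There $\varphi$ is still anisotropic, so $\dim q'=d$.

Since $(\lambda,u_j^2-\lambda u_j'^2)=0$ and $\lambda\in G(q)$, we have $\lambda\in G(q')$.

Under expansion at $p$, the form $q'$ becomes Witt equivalent to $q_{\hat K}$. Hence $H(q')\subseteq H(q_{\hat K})$. Apply Lemma 7 with $q_0=q$ and $q_\gamma=0$ for $\gamma\ne0$. In both cases of the lemma, $q$ is hyperbolic over the finite extension concerned. Thus $\sigma(H(q_{\hat K}))\subseteq H(q)$. Since $\sigma(\lambda)=\lambda\notin H(q)$, we conclude that $\lambda\notin H(q')$. This proves (2). ∎

## 8. Proof of Theorem B

The hypotheses are stable under field extension. Indeed, if $4\nmid[M:K]$ and $K'/K$ is any extension, then some residue field of $M\otimes_KK'$ has degree over $K'$ not divisible by $4$. So it suffices to prove $G(q)=H(q)$.

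Over a maximal odd-degree algebraic extension of $K$, every finite extension has $2$-power degree. There $q$ becomes hyperbolic over an extension of degree at most $2$. The same then holds over some finite extension $K'/K$ of odd degree. If $\lambda\in K^\times$ lies in $H(q_{K'})$, taking norms gives $\lambda\in H(q)$.

We may therefore assume that $q$ is anisotropic, nonzero, and hyperbolic over a quadratic extension $E=K(\sqrt t)$. Then $q(x)=g(x,x)$ for an anisotropic hermitian form $g$ over $E/K$. We call $q$ the trace form of $g$.

We need the following lemma. It is related to the anisotropy theorem of [PSS], and we give a direct proof.

**Lemma 9.** *Let $a\in K^\times$. Let $g'$ be an anisotropic hermitian form over $E/K$ with no subform similar to $\langle1,-a\rangle$. Then the trace form of $g'$ stays anisotropic over some extension of $K$ splitting $(t,a)$.*

*Proof.* Extend conjugation to the rational function field $E(z)$ by $\bar z=a/z$. Its fixed field $K'$ satisfies $E\otimes_KK'=E(z)$ and splits $(t,a)$.

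Call a hermitian form $f$ over $E/K$ *good* if the equations
$$f(x,y)=0,\qquad f(x,x)+af(y,y)=0$$
force $x=y=0$. Good forms are anisotropic, and $g'$ is good. Multiplying the first coefficient of a diagonal form by $a$ preserves goodness: the substitution $(x_1,y_1)\mapsto(\bar y_1,\bar x_1/a)$ identifies the two systems of equations.

Suppose some good form $f$ has a nonzero isotropic vector $\xi=\sum_{i=0}^m\xi_iz^i$ over $E(z)$. Choose $f$ and $\xi$ with $m$ minimal. Then $m\ge1$ and $\xi_m\ne0$. The coefficient of $z^m$ in $f(\xi,\xi)$ gives $f(\xi_0,\xi_m)=0$.

Choose an orthogonal basis beginning with $\xi_m$. The first coordinate of $\xi$ is divisible by $z$, and the others have degree less than $m$. Divide the first coordinate by $z$ and multiply the first coefficient of $f$ by $a=z\bar z$. This gives a good form with an isotropic vector of smaller degree, a contradiction. ∎

Let $\lambda\in G(q)$. Since $N(E^\times)\subseteq H(q)$, we may assume that $\lambda\notin N(E^\times)$.

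**Step 1: two quaternion algebras.** Choose $y\ne0$ and $x$ with $g(x,x)=\lambda g(y,y)$. These vectors are independent over $E$. They span a plane similar to some $\langle1,-a_1\rangle$, and $\lambda$ is a reduced norm of $D_1=(t,a_1)$.

Write $g=g_1\perp g_2$, where $g_1$ is a sum of as many planes similar to $\langle1,-a_1\rangle$ as possible. Let $q_1$ and $q_2$ be the trace forms. Then $\lambda\in G(q_1)$, so $\lambda\in G(q_2)$ by Witt cancellation.

If $q_2=0$, then $\lambda$ is a norm from a quadratic subfield of $D_1$. This subfield makes $q$ hyperbolic, and we are done.

Otherwise the same argument gives a plane in $g_2$ similar to some $\langle1,-a_2\rangle$, with $\lambda$ a reduced norm of $D_2=(t,a_2)$. Both $D_i$ are division algebras, since $q$ is anisotropic. By Lemma 9 applied to $g_2$, there is an extension $K'/K$ with
$$i(q_{K'})=\tfrac12\dim q_1>0.$$

**Step 2: a common quadratic subfield.** Write $D_i=E\oplus Ej_i$ and $\lambda=\operatorname{Nrd}(u_i+v_ij_i)$ with $u_i,v_i\in E$. Here $v_i\ne0$, since $\lambda\notin N(E^\times)$. Choose $w\in E^\times$ with $\operatorname{Tr}(w(u_1-u_2))=0$.

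The two noncentral elements $w(u_i+v_ij_i)$ have the same reduced trace and the same reduced norm $\lambda'=\lambda N(w)$. So they generate isomorphic quadratic fields, say $K_1=K(\sqrt\alpha)$. This field splits $D_1$ and $D_2$, and $\lambda'$ is a norm from it. Hence
$$i(q_{K_1})\ge\tfrac12\dim q_1+2>i(q_{K'})>0.$$
It remains to show that $\lambda'\in H(q)$.

**Step 3: a biquadratic splitting field.** We finish as in [AB, Theorem 3.6]. Write $q\simeq\langle\!\langle\alpha\rangle\!\rangle\otimes\theta\perp\psi$ with $\psi_{K_1}$ anisotropic. Then $\lambda'\in G(\psi)$. If $\psi=0$, we are done.

Otherwise choose $y\ne0$ and $x$ with $\psi(x)=\lambda'\psi(y)$. Since $\lambda'$ is not a square, these vectors span a binary subform similar to some $\langle\!\langle\alpha'\rangle\!\rangle$, and $\lambda'$ is a norm from $K_2=K(\sqrt{\alpha'})$. The form $\psi_{K_2}$ is isotropic, so $M=K_1K_2$ is biquadratic. We now have
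$$0=i(q)<i(q_{K'})<i(q_{K_1})<i(q_M).$$
Since $h(q)\le3$, the form $q_M$ is hyperbolic. Lemma 2 gives $\lambda'\in K^{\times2}N_{M/K}(M^\times)\subseteq H(q)$. ∎

## References

[AB] M. Archita, K. J. Becher, *Rational connectedness for groups of proper projective similitudes*, arXiv:2506.21717. Numbering refers to the version of 26 June 2025.

[AB2] M. Archita, K. J. Becher, *Totally decomposable algebras with involution and R-triviality*, arXiv:2602.10302.

[AB3] M. Archita, K. J. Becher, *Similitudes over fields with $I^4=0$*, arXiv:2602.22147.

[ART] S. A. Amitsur, L. H. Rowen, J.-P. Tignol, *Division algebras of degree 4 and 8 with involution*, Israel J. Math. 33 (1979).

[Bh] N. Bhaskhar, *More examples of non-rational adjoint groups*, J. Algebra 397 (2014).

[BMT] G. Berhuy, M. Monsurrò, J.-P. Tignol, *Cohomological invariants and R-triviality of adjoint classical groups*, Math. Z. 248 (2004).

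[BR] K. J. Becher, R. Rasson, *Constructing non-R-trivial proper projective similitudes in low transcendence degree*, arXiv:2612.00405.

[Gi] Ph. Gille, *Examples of non-rational varieties of adjoint groups*, J. Algebra 193 (1997).

[K1] N. A. Karpenko, *Codimension 2 cycles on Severi–Brauer varieties*, K-Theory 13 (1998).

[K2] N. A. Karpenko, *Holes in $I^n$*, Ann. Sci. École Norm. Sup. (4) 37 (2004).

[Lam] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Amer. Math. Soc., 2005.

[Me] A. S. Merkurjev, *R-equivalence and rationality problem for semisimple adjoint classical algebraic groups*, Publ. Math. IHÉS 84 (1996).

[Pe] E. Peyre, *Products of Severi–Brauer varieties and Galois cohomology*, Proc. Sympos. Pure Math. 58, Part 2 (1995).

[PSS] R. Parimala, R. Sridharan, V. Suresh, *Hermitian analogue of a theorem of Springer*, J. Algebra 243 (2001).

[QT] A. Quéguiner-Mathieu, J.-P. Tignol, *The Arason invariant of orthogonal involutions of degree 12 and 8, and quaternionic subgroups of the Brauer group*, arXiv:1406.7705.

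[Ro] L. H. Rowen, *Central simple algebras*, Israel J. Math. 29 (1978).

[STW] D. B. Shapiro, J.-P. Tignol, A. R. Wadsworth, *Witt rings and Brauer groups under multiquadratic extensions, II*, J. Algebra 78 (1982).
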